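# An ideal atomtronic Josephson diode from an arbitrarily weak chirped drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Josephson diode with an efficiency of 91% has been simulated in a ring Bose–Einstein condensate with biharmonically driven barriers. Overdamped superconducting tunnel junctions reach 100%, but only with a drive as large as their critical current. We prove that a lossless junction does not need a strong drive. A zero-mean chirped modulation of the barrier positions, of arbitrarily small amplitude, gives an efficiency arbitrarily close to 100% and leaves the forward critical velocity arbitrarily close to its undriven value. An equally small trim makes the efficiency of the junction exactly 100%. The drive decouples from a forward-biased junction at the instant of resonance, while it carries a reverse-biased junction to the edge of its potential well. We establish the effect for the junction equation and then for the Gross–Pitaevskii equation with thin, strong barriers. The price is a long pulse.

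---

*Introduction:* A Josephson diode carries a larger supercurrent in one direction than in the other. Since superconducting diodes were observed in films and junctions [1,2], much effort has gone into the ideal limit, in which one critical current vanishes. Passive interferometers approach it as the number of arms grows [3]. It has been reached with ac currents [4–7], and is predicted for irradiated superconductors and for irradiated junctions with magnetic impurities [8,9].

For an ordinary tunnel junction the benchmark is the biharmonic drive [6,7]. Scheer *et al.* [6] obtain unit efficiency with a slow drive whose peak equals the critical current $I_c$, leaving a forward critical current of $I_c/2$. At the characteristic frequency of the junction they need an amplitude of about $2.3I_c$ and retain about $0.3I_c$.

In atomtronic circuits the bias is supplied by moving optical barriers [10,11]. Pradhan *et al.* [12] simulated a ring-condensate diode, obtaining 15% with asymmetric barrier positions and 91% with a biharmonic drive, and posed 100% as a goal. They have since studied a diode based on balanced gain and loss [13].

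In this Letter we show that high efficiency, a large forward current and a weak drive can all be pushed to their limits together, by moving two identical barriers. We use two known tools. One is autoresonance, the locking of an oscillator to a slowly chirped force [14], which has been observed in Josephson circuits [15]. The other is Kapitza averaging, applied to diodes in a different way in Ref. [16]. Frequency mixing whose sign follows the bias appears in Ref. [6], and direction-dependent plasma resonances of asymmetric SQUIDs appear in Ref. [17]. Our contribution is a chirp that cancels the resonance for a whole interval of forward biases, with a proof that its coupling to reverse-biased orbits never vanishes.

*Physical setup:* We use the ring of Ref. [12], with barriers at angles $\pm X$. Initially $X=\pi/2$ and the condensate is in its ground state. The barriers move for a prescribed time and then stop. One then measures whether the phase difference between the arms is bounded (dc regime) or running (ac regime), for instance with the cavity readout of Ref. [12]. Unlike that work, we turn the bias on gradually.

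*Theoretical model:* With the cavity off and without rotation, noise or damping, the scaled condensate equation is

$$
i\psi_\tau=-\psi_{\phi\phi}+V\psi+G|\psi|^2\psi,\qquad V=\lambda\sum_\pm g_\sigma(\phi\mp X(\tau)).\tag{1}
$$

Here $G>0$, $\int|\psi|^2=2n_0$, and $g_\sigma$ is a periodized Gaussian of unit area and width $\sigma$. The barrier velocity is

$$
X_\tau=v_c\,I(t),\qquad t=\omega_p\tau,\qquad I(t)=j\,r(t)+f(t)\tag{2}
$$

for $0\le t\le T$, and zero afterwards. The dc bias is $j$, and the ramp $r$ rises from 0 to 1. The drive $f$ has zero mean. Neither $r$ nor $f$ depends on $j$.

For thin, strong barriers the phase difference obeys the familiar junction equation [10]

$$
\ddot\Phi+\sin\Phi=I(t),\qquad \Phi(0)=\dot\Phi(0)=0,\tag{3}
$$

with

$$
I_c=\frac{4A^2}{\lambda},\qquad \omega_p^2=2\mu_nI_c,\qquad v_c=\frac{\mu_nI_c}{2|\mu_L|}.\tag{4}
$$

Here $\mu(n,L)$ and $A(n,L)$ are the chemical potential and end slope of the ground state of a hard-walled arm of length $L$ and population $n$. Subscripts denote derivatives, and Eq. (4) is evaluated at $(n_0,\pi)$. The velocity $v_c$ is the critical velocity of the undriven junction. We derive Eqs. (3) and (4), with error bounds, in Sec. SM 5.

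Once the barriers stop, $\mathcal E=\dot\Phi^2/2-\cos\Phi$ is conserved. The outcome is dc if $\mathcal E<1$ and ac if $\mathcal E>1$. Let $(j_-,j_+)$ be the largest interval of dc biases containing $j=1/2$. The efficiency is

$$
\eta=\frac{j_++j_-}{j_+-j_-},\tag{5}
$$

which is the definition of Ref. [12] when $j_-\le0$.

For comparison, take an overdamped junction, $\dot\Phi+\sin\Phi=j+f$, with any zero-mean periodic drive satisfying $|f|\le a<1$. The interval $|\Phi|\le\pi/2$ is invariant when $|j|<1-a$, and zero mean voltage requires $|j|\le1$. Hence

$$
|\eta|\le\frac{a}{2-a}\tag{6}
$$

for every waveform and frequency. We will show that no such restriction holds for Eq. (3).

*Drive protocol:* Let $\varepsilon$ be small, and set $\alpha=\varepsilon^{7/5}$ and $\nu=\varepsilon^{-1/8}$. There are three stages.

1. **Ramp.** The bias rises linearly during a time $1/\varepsilon$, with $f=0$.

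2. **Chirp.** During a time $1/\alpha$ the frequency $\omega=\dot\vartheta$ falls linearly from $\omega_0<1$ to $\omega_f>0$. The phase is chosen so that $\vartheta=\pi$ at the end. The drive is
$$
f=\varepsilon\chi\,x\cos\vartheta+\ddot y,\qquad y=\sqrt{8\varepsilon}\,\chi\sin\frac{\vartheta}{2}\cos\nu t,\qquad x=\sqrt{1-\omega^4}.\tag{7}
$$
The smooth envelope $\chi$ vanishes near both ends of the chirp. It switches between 0 and 1, with a fixed profile, within unit time of each end. The size of this drive is $O(\varepsilon^{1/4})$.

3. **Push.** We set $f=-\kappa$ for a time $12/\kappa$, where $\kappa$ is small. We then set $f=+\kappa$ until $\int f\,dt=0$. This defines the end time $T_f$, after which $f=0$.

*The diode effect:* Our main result is the following.

**Theorem 1.** For every $\delta\in(0,1/10)$ the parameters can be chosen so that $|f|\le\delta/2$ and, for every stopping time $T\ge T_f$, the solution of Eq. (3) has these properties.

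(a) If $0\le j\le1-\delta$, then $\mathcal E<1/2$ at all times, so no phase slip ever occurs.

(b) If $j\le-\delta$, then $\mathcal E\ge7$ and $\dot\Phi<0$ for all $t\ge T_f$.

In particular, $j_+\ge1-\delta$ and $\eta\ge1-2\delta$.

The remaining reverse threshold is at most $\delta$, so a small offset removes it.

**Corollary 1.** There is a zero-mean drive with $|f|\le3\delta/2$ for which $j_-=0$ and $j_+\ge1-\delta$, so that $\eta=1$. There is another such drive for which every $j\le0$ gives the ac regime and every $j\in[\delta,1]$ gives the dc regime.

The mechanism is as follows. Averaging over the carrier frequency $\nu$ turns Eq. (3), to leading order, into

$$
\ddot\Theta+(1-\varepsilon)\sin\Theta=j+\varepsilon\,(x-\sin\Theta)\cos\vartheta,\qquad\Theta=\Phi-y.\tag{8}
$$

A junction at rest has $\sin\Theta\simeq j$, so it feels a force proportional to $x-j$. Its plasma frequency is $\omega_j=(1-j^2)^{1/4}$. At each instant the chirp is therefore resonant with exactly two biases, $j=\pm x$. The force vanishes for $j=+x$ and has strength $2\varepsilon x$ for $j=-x$. The sweep passes over forward-biased junctions and captures reverse-biased ones.

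A captured junction must stay locked as its amplitude grows, so its coupling to the drive must not vanish on the way. On an orbit of frequency $\omega$ the coupling is proportional to $x-\langle\sin\Theta\rangle$, where the brackets denote an average with positive weight. In Sec. SM 3 we prove that this same average satisfies $\langle\cos\Theta\rangle=\omega^2$. Consequently

$$
|\langle\sin\Theta\rangle|<\sqrt{1-\omega^4}=x\tag{9}
$$

at every nonzero amplitude. The value of $x$ that protects the forward direction thus also guarantees locking in the reverse direction. The captured junctions finish the chirp near the separatrix with a common oscillation phase, and one small push releases all of them.

The effect survives when all modes of the condensate are retained.

**Theorem 2.** Fix $G$, $n_0$, one of the above protocols, a finite readout time and a bound $M\ge1$ on $|j|$. Let $\lambda\to\infty$ with $\sigma\le\lambda^{-6}$. The solution of Eq. (1) starting in the ground state satisfies

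$$
\psi=e^{i\theta_1}u_1+e^{i\theta_2}u_2+O(\lambda^{-3/4})\quad\text{in }H^1,
$$

where $u_k$ is a hard-wall ground state of arm $k$, with chemical potential $\mu_k$. Uniformly in $j$ and up to the end of the readout,

$$
\theta_1-\theta_2=\Phi+O(\lambda^{-1/2}),\qquad \frac{\mu_2-\mu_1}{\omega_p}=\dot\Phi+O(\lambda^{-1/2}).
$$

For the drive of Theorem 1 and large $\lambda$, the condensate therefore has no phase slip for $0\le j\le1-\delta$. For $-M\le j\le-\delta$ its phase runs throughout the readout, with $\mu_1-\mu_2>3\omega_p$. Its efficiency is at least $1-2\delta$. With the second drive of Corollary 1, every bias in $[-M,0]$ gives the ac regime.

*Applications:* If the bias is left on, Eq. (3) describes a half-wave rectifier. In case (a), $\dot\Phi$ is bounded, so the mean tunneling current $\overline{\sin\Phi}$ equals $j$. In case (b), $\dot{\mathcal E}=j\dot\Phi$ forces $|\dot\Phi|\to\infty$, and an integration by parts gives $\overline{\sin\Phi}=0$. Replacing $f$ by $-f$ reverses the polarity.

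With weak damping the diode also works under a periodic drive, which makes it relevant to underdamped superconducting junctions.

**Corollary 2.** Add a term $\Gamma\dot\Phi$ to the left side of Eq. (3), with $\Gamma>0$ sufficiently small. Repeat the chirp and push of Theorem 1 periodically, with sufficiently long pauses. Then the phase stays bounded forever for $0\le j\le1-\delta$. For $j\le-\delta$, one has $\dot\Phi\le-\sqrt2$ at all times after the first pulse.

*Conclusion and future scope:* An ideal driven Josephson diode requires neither a strong drive nor a substantial loss of forward current. Our results are asymptotic. We have not estimated how small $\varepsilon$ or how large $\lambda$ must be, and we make no claim at the barrier width, temperature and duration simulated in Ref. [12]. The pulse is long, and it requires calibrated values of $\omega_p$ and $v_c$. The lossless device also latches, so it must be reset after a reverse stroke. Finding the shortest pulse for a given amplitude and efficiency, and its tolerance to thermal noise, are natural next steps.

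---

# Supplementary material

Section SM 1 fixes the parameters and removes the carrier. Sections SM 2 and SM 3 treat forward and reverse bias during the chirp. Section SM 4 completes the proofs of Theorem 1 and its corollaries. Section SM 5 proves Theorem 2.

## SM 1. Parameters and effective Hamiltonian

Write $p=\dot\Phi$ and $U_I(\Phi)=-\cos\Phi-I\Phi$. Given $\delta$, we choose $\kappa$, then $\omega_f$, and finally $\varepsilon$.

**Push height.** For constant $I\in[-\delta/2,1-\delta/2]$, the energy above the bottom of the well is conserved. Near $(\arcsin I,0)$ it is uniformly comparable to the squared distance from that point. Each of the three jumps of $I$ in the push moves this point by $O(\kappa)$. We can therefore fix $\kappa\le\delta/2$ so that the following holds, whatever the plateau lengths.

**(P+)** For $j\in[0,1-\delta]$, a state within $\kappa$ of $(\arcsin j,0)$ at the start of the push stays in its well, within $1/10$ of that point, for as long as the bias is on.

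**Final frequency.** Let $\mathcal J=[-1+\kappa/2,-\delta]$. For $j\in\mathcal J$ the well has its escape saddle on the left. Let $\Phi_r$ be the right turning point of its separatrix loop. Then $U_j(\Phi)\le U_j(\Phi_r)$ for all $\Phi\le\Phi_r$.

The motion from $(\Phi_r,0)$ under the current $j-\kappa$ starts to the left and obeys $p^2/2\ge\kappa(\Phi_r-\Phi)$. Hence $p\le-\kappa t$, and $p\le-12$ at $t=12/\kappa$. By continuous dependence and compactness, there is a $\varrho>0$ with the following property.

**(P−)** For $j\in\mathcal J$, a state within $\varrho$ of $(\Phi_r,0)$ at the start of the push has $p\le-4$ at the end of the negative plateau.

The oscillation frequency is positive inside the loop and tends to zero at the separatrix. We fix $\omega_f<\min_{\mathcal J}\omega_j$ so small that, for all $j\in\mathcal J$, the right turning point of the orbit of frequency $\omega_f$ lies within $\varrho/2$ of $\Phi_r$. We take $\omega_0=(1-\delta^2/4)^{1/4}$, so that $x\ge\delta/2$.

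In Secs. SM 1–SM 3, constants may depend on $\delta,\kappa,\omega_f$. They are uniform in $\varepsilon$ and in $j\in\mathcal J\cup[0,1-\delta]$. The slow time of the chirp is $s\in[0,1]$, with $\dot s=\alpha$, and $\ell=\log(1/\varepsilon)$.

**Ramp.** Put $u=\Phi-\arcsin(jr)$ and $e=\dot u^2/2+U_{jr}(\Phi)-U_{jr}(\arcsin jr)$. Near the equilibrium, $\dot e\lesssim\varepsilon e+\varepsilon^2\sqrt e$, and $e(0)\lesssim\varepsilon^2$. By Gronwall's inequality the state stays within $O(\varepsilon)$ of equilibrium during the ramp.

**Carrier.** The variable $\Theta=\Phi-y$, with momentum $p_\Theta$, has the Hamiltonian

$$
H=H_0-\varepsilon\chi x\Theta\cos\vartheta+y\sin\Theta+\frac{y^2}{2}\cos\Theta-\frac{y^3}{6}\sin\Theta+O(\varepsilon^2),
$$

where $H_0=p_\Theta^2/2+U_j(\Theta)-U_j(\arcsin j)$.

**Lemma 1.** On any bounded region there is a canonical transformation, $o(1)$-close to the identity and equal to it at both ends of the chirp, after which $H=H_0+O(\varepsilon)$. Where $\chi=1$,

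$$
H=H_0+\varepsilon\sum_{m=-1}^{1}W_m(\Theta,p_\Theta,s)e^{im\vartheta}+O(\varepsilon^2),\tag{SM1}
$$

$$
W_0=\cos\Theta+O(\varepsilon^{1/4}),\qquad W_{\pm1}=-\tfrac12(x\Theta+\cos\Theta)+O(\varepsilon^{1/4}).
$$

The bounds hold with any fixed number of phase-space derivatives. Those for $W_m$ also hold with $s$ derivatives.

*Proof.* Call a term of type $(n,k)$ if it has the form

$$
\varepsilon^{n/2}\nu^{-k}e^{iq\nu t}F(\Theta,p_\Theta,t),\qquad q\equiv n \pmod 2.
$$

We require $F$ to have bounded derivatives. Where $\chi=1$, we also require it to be a sum of terms $F_l(\Theta,p_\Theta,s)e^{il\vartheta/2}$ with $|l|\le n$ and $l\equiv n\pmod2$. The perturbation above consists of terms of type $(n,0)$. Poisson brackets add types, and differentiating $F$ preserves them.

A term with $q\ne0$ is removed by a Lie transform whose generator is, up to sign, that term divided by $iq\nu$. The new terms either have type $(n,k+1)$ and the same $q$, or have larger $n$ and second index at least $k+1$. Terms with $n\ge4$ or $k\ge12$ are $O(\varepsilon^2)$. Proceeding in order of $n$ and then $k$, finitely many steps leave only terms with $q=0$, and hence $n=2$.

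The term with $k=0$ is the mean of the perturbation over the carrier. It gives the stated leading parts of $W_m$, because $y^2/2$ has mean $\varepsilon(1-\cos\vartheta)$. A term with $k=1$ and $q=0$ could only come from the bracket of a generator of type $(1,1)$ with a term of type $(1,0)$. Neither depends on $p_\Theta$, so that bracket vanishes. The rest is $O(\varepsilon\nu^{-2})=O(\varepsilon^{5/4})$. All generators vanish near the ends, where $\chi\equiv0$. ∎

**Action and angle.** Let $(J,\theta)$ be action–angle variables for $H_0$ inside the loop, with $\theta=0$ at the left turning point. The coordinate $b=\sqrt J\,e^{-i\theta}$ is smooth there, including at the center, and $\dot b=-i\,\partial H/\partial\bar b$. Near the center,

$$
\Theta-\arcsin j=-\sqrt{2/\omega_j}\,\operatorname{Re}b+O(|b|^2).
$$

By the ramp estimate and Lemma 1, $b=O(\varepsilon)$ when $\chi$ first reaches 1.

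The frequency $\Omega(J)=H_0'(J)$ satisfies

$$
\Omega'(J)<0.\tag{SM2}
$$

At the center this follows from the anharmonic-oscillator formula $\Omega'(0)=-(3+2j^2)/[24(1-j^2)]$.

For $J>0$ we use Schaaf's criterion [18]. It states that the period in a nondegenerate potential well $U$ has positive energy derivative if, throughout the well, $5U'''^2-3U''U''''>0$ wherever $U''>0$, and $U'U'''<0$ wherever $U''=0$. For $U_j$ the first expression is $5\sin^2\Theta+3\cos^2\Theta>0$. Where $\cos\Theta=0$, the second is $-(1-j\sin\Theta)<0$.

## SM 2. Forward bias: passage without excitation

**Lemma 2.** On any initial portion of the chirp on which $|x-j|\lesssim|\omega-\omega_j|$, one has $|b|\lesssim\varepsilon^{11/20}$.

For $0\le j\le1-\delta$ the hypothesis holds throughout the chirp, because

$$
x-j=\frac{\omega_j^4-\omega^4}{x+j},\qquad x+j\ge\delta/2 .
$$

*Proof.* The switching intervals change $|b|$ by $O(\varepsilon)$. Between them we work up to the first time at which $|b|=\sqrt\varepsilon$. Expanding Eq. (SM1) gives

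$$
\dot b=-i\Omega(|b|^2)b+\varepsilon\sum_me^{im\vartheta}(c_m+d_mb+e_m\bar b)+O(\varepsilon^2).
$$

The coefficients are smooth in $s$, and $|c_{\pm1}|\lesssim|x-j|+\varepsilon^{1/4}$. Since $W_0$ is real, $d_0$ is imaginary.

Put $b=e^{-i\Lambda}\hat b$, with the real frequency $\dot\Lambda=\Omega(|b|^2)+i\varepsilon d_0=\omega_j+O(\varepsilon)$. Then

$$
\dot{\hat b}=\varepsilon\sum_{(m,n)\ne(0,0)}F_{mn}e^{i(m\vartheta+n\Lambda)}+O(\varepsilon^2),\tag{SM3}
$$

where $F_{m0}=d_m\hat b$, $F_{m1}=c_m$ and $F_{m2}=e_m\bar{\hat b}$.

For one term, let $\varphi=m\vartheta+n\Lambda$, $\Delta_{mn}=m\omega+n\omega_j$ and $d=|\Delta_{mn}|+\sqrt\alpha$. The detuning $\Delta_{mn}$ is either a nonzero constant or linear in $s$ with nonzero slope. Therefore

$$
\int\frac{dt}{d}\lesssim\frac{\ell}{\alpha},\qquad\int\frac{\alpha\,dt}{d^2}\lesssim\alpha^{-1/2}.
$$

Since $\dot\varphi=\Delta_{mn}+O(\varepsilon)$, we have

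$$
e^{i\varphi}=\frac{-i\Delta_{mn}}{\Delta_{mn}^2+\alpha}\,\frac{d}{dt}e^{i\varphi}+O\!\left(\frac{\alpha}{d^2}+\frac{\varepsilon}{d}\right).
$$

Integration by parts gives

$$
\left|\int Fe^{i\varphi}dt\right|\lesssim\sup\frac{|F|}{d}+\int\left[|F|\left(\frac{\alpha}{d^2}+\frac{\varepsilon}{d}\right)+\frac{|\dot F|}{d}\right]dt .
$$

- For $n=1$, the hypothesis gives $|F|\lesssim|\Delta_{mn}|+\varepsilon^{1/4}$, and $|\dot F|\lesssim\alpha$. The bound is $O(\ell+\varepsilon^{1/4}\alpha^{-1/2}+\varepsilon/\alpha)=O(\varepsilon^{-9/20})$.
- For $n=0,2$, we have $|F|\lesssim\sqrt\varepsilon$ and $|\dot F|\lesssim\varepsilon$. The bound is $O(\sqrt{\varepsilon/\alpha}+\varepsilon\ell/\alpha)=O(\varepsilon^{-2/5}\ell)$.

The remainder in Eq. (SM3) integrates to $O(\varepsilon^{3/5})$. Thus $|b|\lesssim\varepsilon^{11/20}$, and for small $\varepsilon$ the value $\sqrt\varepsilon$ is never reached. ∎

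## SM 3. Reverse bias: capture and phase locking

Let $j\in\mathcal J$ and $\beta=\theta-\vartheta$. An integration by parts shows that the resonant Fourier component of $-(x\Theta+\cos\Theta)\cos\vartheta$ is $c\cos\beta$, where

$$
c(J,s)=\frac1\pi\int_0^\pi(x-\sin\Theta)\,\Theta_\theta\sin\theta\,d\theta=\sqrt J\,\gamma(J,s).\tag{SM4}
$$

The function $\gamma$ is smooth, and $\gamma(0,s)=(x-j)/\sqrt{2\omega_j}>0$. For $\omega\le\omega_j$, define the resonant action $J_r(s)$ by $\Omega(J_r)=\omega$.

**Lemma 3.** The coupling $\gamma(J_r(s),s)$ has a positive lower bound.

*Proof.* Take an orbit of $H_0$ with frequency $\omega$ and nonzero amplitude, starting at its left turning point. Its velocity $v=\dot\Theta$ is positive on $(0,\pi/\omega)$, vanishes at both ends, and solves $\ddot v+v\cos\Theta=0$. Multiply this equation by $\sin\omega t$ and integrate by parts twice. The result is

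$$
\int_0^{\pi/\omega}(\cos\Theta-\omega^2)\,v\sin\omega t\,dt=0 .
$$

So $\langle\cos\Theta\rangle=\omega^2$ for the probability measure proportional to $v\sin\omega t\,dt$. Since $\Theta$ is not constant, $|\langle e^{i\Theta}\rangle|<1$, which proves Eq. (9). The weight in Eq. (SM4) is the same, so $c>0$. The value at $J=0$ and compactness finish the proof. ∎

**Lemma 4.** As $\varepsilon\to0$, one has $J\to J_r(1)$ and $\beta\to0\pmod{2\pi}$ at the end of the chirp, uniformly for $j\in\mathcal J$.

*Proof.* Put $\Delta=\omega-\omega_j$. Fix a positive $\Delta_0\le\omega_f/8$ that is smaller than $\omega_0-\omega_j$ for all $j\in\mathcal J$. While $\Delta\ge\Delta_0$, Lemma 2 applies and gives $|b|\lesssim\varepsilon^{11/20}$.

Afterwards we work in the region $|\Omega(J)-\omega|\le2\Delta_0$. The estimates below show that the solution stays there. In this region the divisors $n\Omega+m\omega$ with $|m|\le1$ and $n+m\ne0$ are bounded away from zero. One smooth canonical transformation of size $O(\varepsilon)$ therefore removes these harmonics from Eq. (SM1), with error $O(\varepsilon^2+\varepsilon\alpha)=O(\varepsilon^2)$.

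For $B=\sqrt Je^{-i\beta}$ we obtain

$$
\dot B=-i\frac{\partial K}{\partial\bar B}+O(\varepsilon^2),\qquad K=H_0(J)-\omega J+\varepsilon Y,
$$

$$
Y=Y_0(J)+\sqrt J\,\gamma(J,s)\cos\beta+\varepsilon^{1/4}Y_1(B,s).
$$

The functions $Y_0$ and $Y_1$ are smooth with bounded derivatives, and we normalize them to vanish at $B=0$. Fix large constants $R$ and $S$. We divide the remaining sweep into three parts.

*Step 1: approach, $\Delta\ge R\varepsilon^{2/3}$.* Let $B_1=\varepsilon^{1/3}R^{-1/2}$ and $F=-K/\Delta$. While $|B|\le B_1$,

$$
|F-J|\lesssim\frac{\varepsilon B_1}{\Delta},\qquad|\partial_sF|\lesssim\frac{\varepsilon B_1}{\Delta^2},\qquad|\nabla_BF|\lesssim B_1 .
$$

Since $F$ Poisson-commutes with $K$, we have $\dot F=\alpha\partial_sF+O(\varepsilon^2B_1)$. Integrating gives

$$
J\lesssim\varepsilon^{11/10}+R^{-1/2}B_1^2+\varepsilon^{3/5}B_1,
$$

with a constant independent of $R$. For large $R$ and small $\varepsilon$ this is less than $B_1^2$. Hence $|B|\le B_1$ throughout this step.

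*Step 2: capture, $R\ge\Delta/\varepsilon^{2/3}\ge-S$.* Set $B=\varepsilon^{1/3}Z$ and $\Delta=\varepsilon^{2/3}D$, and use the time $\varepsilon^{2/3}t$. On bounded sets the scaled Hamiltonian converges, with its derivatives, to

$$
K_*=-D|Z|^2-\tfrac12q|Z|^4+\gamma_*\operatorname{Re}Z,
$$

where $q=-\Omega'(0)>0$ and $\gamma_*=2|j|/\sqrt{2\omega_j}$. The parameter $D$ decreases at a rate of order $\alpha\varepsilon^{-4/3}=\varepsilon^{1/15}$. The remainder in the scaled equation is $O(\varepsilon)$, so its integral tends to zero.

For every $D$, the maximum of $K_*$ lies at the positive root $Z_*$ of $2DZ+2qZ^3=\gamma_*$. It is nondegenerate, since the Hessian eigenvalues are $-\gamma_*/Z_*$ and $-\gamma_*/Z_*-4qZ_*^2$. For $D\ge0$ the function $K_*$ is strictly concave. There is therefore an area $a_S>0$ such that, for all $D\ge-S$, level curves around $Z_*$ of area below $a_S$ meet no other critical point.

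We use the adiabatic theorem [19]: for a smooth Hamiltonian with one degree of freedom, away from separatrices, the area enclosed by the instantaneous level curve changes by $O(\text{rate})$ during a bounded sweep of a parameter.

By Step 1 this area is $O(1/R)$ at $D=R$, which is below $a_S$ for large $R$. At $D=-S$ we obtain $|Z-Z_*|\le C_SR^{-1/2}+o(1)$. The trajectory does not depend on $R$, so $Z\to Z_*(-S)$ as $\varepsilon\to0$.

*Step 3: locking, $\Delta\le-S\varepsilon^{2/3}$.* By Eq. (SM2), $J_r'=dJ_r/ds$ lies between two positive constants, and $J_r\gtrsim S\varepsilon^{2/3}$. Define

$$
\rho=J-J_r,\qquad k=\varepsilon\sqrt{J_r},\qquad\zeta=\frac{\sqrt k}{J_r}\lesssim S^{-3/4},\qquad \mathcal N=\frac{\rho^2}{k}+\beta^2 .
$$

Step 2 and the relation $Z_*^2-S/q=\gamma_*/(2qZ_*)$ give $\mathcal N\lesssim S^{-3/2}+o(1)$ initially. We work while $\mathcal N\le1$, so that $|\rho|\le\zeta J_r\le J_r/2$.

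The canonical pair $(\beta,\rho)$ has Hamiltonian $K+\alpha J_r'\beta$. Consider

$$
\mathcal L=-\frac1k\left[K(J_r+\rho,\beta,s)-K(J_r,0,s)+\alpha J_r'\beta\right].
$$

Taylor's formula and $\Omega(J_r)=\omega$ give

$$
\mathcal L=Q(\rho,s)\frac{\rho^2}{k}+\gamma(J_r,s)(1-\cos\beta)+\mathcal L_1 .\tag{SM5}
$$

Here $Q=-\int_0^1(1-u)\Omega'(J_r+u\rho)\,du$ is smooth and positive, and

$$
-k\mathcal L_1=\varepsilon\,[Y(J_r+\rho,\beta)-Y(J_r,\beta)]+\varepsilon^{5/4}[Y_1(J_r,\beta)-Y_1(J_r,0)]+\alpha J_r'\beta .
$$

By Lemma 3, the sum of the first two terms of Eq. (SM5) is comparable to $\mathcal N$. Its $s$ derivative at fixed $(\rho,\beta)$ is at most $C\mathcal N$, because $k$ increases.

The $a$th $J$ derivatives of $Y$ and $Y_1$, and of their $s$ derivatives, are $O(J^{1/2-a})$. Hence

$$
|\mathcal L_1|+J_r|\partial_s\mathcal L_1|\lesssim\zeta+\varepsilon^{1/4}+\alpha/k .
$$

Both $\zeta$ and $1/k$ are proportional to negative powers of $J_r$. Therefore

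$$
\sup|\mathcal L_1|+\int|\partial_s\mathcal L_1|\,ds\lesssim S^{-3/4}+\varepsilon^{1/4}\ell+\varepsilon^{1/15}.
$$

The Hamiltonian flow changes $\mathcal L$ only through $\partial_s\mathcal L$. The remainder adds $O(\varepsilon^2\sqrt{J_r})$ to $\dot\rho$ and $O(\varepsilon^2/\sqrt{J_r})$ to $\dot\beta$. Since $|\partial_\rho\mathcal L|\lesssim k^{-1/2}$ and $|\partial_\beta\mathcal L|\lesssim1$, it adds $O(\varepsilon^{3/2})$ to $\dot{\mathcal L}$, or $O(\varepsilon^{1/10})$ over the whole chirp.

Combining these bounds,

$$
\mathcal N(s)\le CS^{-3/4}+o(1)+C\int^s\mathcal N\,ds',
$$

with $C$ independent of $S$. Gronwall's inequality gives $\mathcal N\lesssim S^{-3/4}+o(1)$, which keeps $\mathcal N<1$ for large $S$. Since $S$ is arbitrary, the final value of $\mathcal N$ tends to zero. Switching off $\chi$ takes unit time and changes $J$ and $\beta$ by $o(1)$. ∎

## SM 4. Proof of Theorem 1 and its corollaries

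**Theorem 1.** For small $\varepsilon$ we have $|f|\le\delta/2$. The integral of the drive (7) is $O(\varepsilon)$, by parts, so the positive plateau can make the total integral zero.

For $0\le j\le1-\delta$, the ramp estimate, Lemma 2 and (P+) keep the state within $1/10$ of $(\arcsin jr,0)$. There $\mathcal E<1/2$, and $\mathcal E$ is conserved after the stop. This proves (a).

For $j\in\mathcal J$, Lemma 4 and the final value $\vartheta=\pi$ give $\theta\to\pi$. The chirp thus ends arbitrarily close to the right turning point of the orbit of frequency $\omega_f$. By (P−), $p\le-4$ at the end of the negative plateau.

For $j<-1+\kappa/2$, we have $I\le0$ before the push. Since $\dot{\mathcal E}=Ip$, the energy cannot increase while $p>0$. Every such interval begins at $p=0$, where $\mathcal E\le1$. Hence $p\le2$ when the push starts. On the negative plateau $\dot p\le-\kappa/2$, so again $p\le-4$ at its end.

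In both cases $\mathcal E\ge7$ at that moment. Afterwards $I\le0$, and $p$ cannot vanish while $\mathcal E>1$. So $p$ stays negative and $\mathcal E$ does not decrease. This proves (b).

Finally, $j_+\ge1-\delta$ and $-\delta\le j_-<0$ give $\eta\ge1-2\delta$. ∎

**Corollary 1.** Fix $T$, and replace $f$ by $f-j_0r$ on $[0,T]$. This translates the set of dc biases by exactly $j_0$. The choices $j_0=|j_-|$ and $j_0=\delta$ give the two statements.

To restore zero mean, precede the ramp by the pulse $\ddot\Phi_0+\sin\Phi_0$, where $\Phi_0\ge0$ is a long, low, smooth bump. The junction follows $\Phi_0$ and returns exactly to rest. The area of this pulse is $\int\sin\Phi_0\,dt$, which can take any positive value at arbitrarily small amplitude. ∎

**Corollary 2.** The proof of (a) applies to every state within $\varepsilon$ of equilibrium at the start of the chirp. By continuous dependence and compactness, for small $\Gamma$ these states, and the state produced by the ramp, still end the pulse near the bottom of the well. During a long enough pause, damping returns them to within $\varepsilon$ of equilibrium, uniformly in $j$. Induction proves the forward statement.

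For $j\in\mathcal J$, continuous dependence gives $p<-3$ after the first negative plateau. For smaller $j$, the same follows from $p\le2$ and $\dot p\le-\kappa/2-\Gamma p$.

From then on $I\le-\delta/2$. On the curve $\mathcal E=2$, $p<0$, we have $|p|\le\sqrt6$, so $\dot{\mathcal E}=|p|(|I|-\Gamma|p|)>0$ for small $\Gamma$. The region $\mathcal E\ge2$, $p<0$ is therefore invariant, and in it $p\le-\sqrt2$. ∎

## SM 5. From the condensate to the junction equation

We use the modulation method of Ref. [20]. Notation in this section is independent of Secs. SM 1–SM 4. Dots denote $\partial_\tau$, primes denote $\partial_\phi$, and $\langle a,b\rangle=\int\bar ab$.

Put $h=\lambda^{-1/2}$. The time interval has length $O(1/h)$. The size and total variation of $\dot X$ are $O(h^2)$, so $X-\pi/2=O(h)$. We use the norm

$$
\|w\|^2=\|w\|_{H^1}^2+\lambda\sum_\pm|w(\pm X)|^2 .
$$

As a form on $H^1$, the operator $-\partial_\phi^2+V$ differs from $\mathcal D=-\partial_\phi^2+\lambda\sum_\pm\delta(\phi\mp X)$ by $O(\lambda\sqrt\sigma)=O(h^4)$. This error is absorbed in the remainders below.

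**One arm.** The positive Dirichlet ground state solves $-u''+Gu^3=\mu u$ with $\int u^2=n$. The operator $L_-=-\partial_\phi^2+Gu^2-\mu$ is nonnegative, with kernel spanned by $u$. Hence $L_+=L_-+2Gu^2$ is positive, and $u$ depends smoothly on $(n,L)$. Its energy $e(n,L)$ satisfies $e_n=\mu$ and $e_L=-A^2$.

Differentiation gives $L_+\partial_nu=\mu_nu$ and $\langle u,\partial_nu\rangle=1/2$, so $\mu_n>0$. The maximum principle then gives $\partial_nA>0$, so $\mu_L=-2A\,\partial_nA<0$.

**Decomposition.** Arm 1 is $(-X,X)$, and arm 2 is its complement. Let $u_k$ be the ground state of arm $k$ with population $n_k$, extended by zero. Define $\tilde u_k=u_k+A_k/\lambda$ on the whole ring. The added constant cancels the jumps of slope at the barriers, so

$$
\mathcal D\tilde u_k=(\mu_k-Gu_k^2)u_k .\tag{SM6}
$$

By the implicit function theorem, we can choose $(n_k,\theta_k)$ so that

$$
\psi=\Psi+w,\qquad\Psi=\sum_ke^{i\theta_k}\tilde u_k,
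$$

$$
\operatorname{Re}\langle e^{i\theta_k}\tilde u_k,w\rangle=\operatorname{Im}\langle e^{i\theta_k}\partial_nu_k,w\rangle=0 .\tag{SM7}
$$

On arm $k$ we have $\Psi=e^{i\theta_k}u_k+z$, where $z=\sum_le^{i\theta_l}A_l/\lambda$.

We work while $\|w\|\le h$ and $|n_k-n_0|\le C_0h$, with $C_0$ large and fixed, and improve both bounds below. Equation (1) becomes

$$
\dot w=-\dot\Psi-i\Big[\sum_k\mu_ke^{i\theta_k}u_k+\mathcal R+\mathcal Dw+G(2|\Psi|^2w+\Psi^2\bar w)+O(|w|^2)\Big],\tag{SM8}
$$

where $\mathcal R=G(|\Psi|^2\Psi-\sum_ke^{i\theta_k}u_k^3)=O(h^2)$.

**Josephson relations.** Let $\mathfrak m=\sum_k(|\dot\theta_k+\mu_k|+|\dot n_k|)$. Let $\xi$ be a smooth real function on arm $k$ that vanishes at its ends and depends smoothly on $(n_k,X)$. Testing Eq. (SM8) against it gives

$$
\frac{d}{d\tau}\operatorname{Im}\langle e^{i\theta_k}\xi,w\rangle=-(\dot\theta_k+\mu_k)\langle\xi,u_k\rangle-\operatorname{Re}\langle e^{i\theta_k}L_+\xi,w\rangle+O(h^2+h\mathfrak m).\tag{SM9}
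$$

The boundary terms are included in the error, since $|w(\pm X)|\le h\|w\|\le h^2$. Taking $\xi=\partial_nu_k$ and using Eq. (SM7) gives $\dot\theta_k+\mu_k=O(h^2+h\mathfrak m)$.

Next we differentiate the first constraint in Eq. (SM7). By Eq. (SM6), the terms of Eq. (SM8) that are linear in $w$ contribute $\mu_k\operatorname{Im}\langle e^{i\theta_k}u_k,w\rangle+O(h^3)$. This cancels the contribution of the derivative of $e^{i\theta_k}$, up to $O(h^3+h\mathfrak m)$.

Let $l$ be the other arm, and put $\varsigma=(A/\lambda)\sin(\theta_l-\theta_k)$. Up to the same error, the remaining contributions are:

- $-\dot n_k/2-2\varsigma\mu\int u$, from $-\dot\Psi$;
- $\varsigma\mu\int u$, from the sum over arms;
- $\varsigma G\int u^3$, from $\mathcal R$.

The nonlinear terms contribute $O(\|w\|^2)$. Since $\int(Gu^3-\mu u)=\int u''=-2A$, we conclude that $\mathfrak m=O(h^2)$ and

$$
\dot\theta_k=-\mu_k+O(h^2),\qquad\dot n_k=I_c\sin(\theta_k-\theta_l)+O(\|w\|^2+h^3).\tag{SM10}
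$$

**Energy expansion.** Let $\mu_0=\mu(n_0,\pi)$ and

$$
\mathcal F=\int\Big(|\psi'|^2+(V-\mu_0)|\psi|^2+\tfrac G2|\psi|^4\Big).
$$

In $\mathcal F(\Psi)$, the constant $z$ contributes $2\lambda|z|^2$ at the barriers and $-4\lambda|z|^2+O(h^3)$ in the arms. By Eq. (SM7), the term of $\mathcal F(\Psi+w)$ linear in $w$ is $O(h^2\|w\|)$. Thus

$$
\mathcal F=\mathcal H-I_c+\mathcal Q(w)+O(h^3),\tag{SM11}
$$

$$
\mathcal H=\sum_k\,[e(n_k,L_k)-\mu_0n_k]-I_c\cos(\theta_1-\theta_2),
$$

where $L_k$ is the length of arm $k$ and $\mathcal Q$ is the quadratic part.

The form $\mathcal Q$ is comparable to $\|w\|^2$. To see this, subtract from $w$ on each arm the linear interpolant of its end values, whose $H^1$ norm is $O(h\|w\|)$. Up to $O(h\|w\|^2)$, the form is then the barrier term plus the Dirichlet forms of $L_+$ and $L_-$. These act on the real and imaginary parts of the remainder after $e^{i\theta_k}$ is factored out. The second constraint in Eq. (SM7) excludes the kernel of $L_-$, because $\langle\partial_nu,u\rangle\ne0$.

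**Initial data.** The ground state of Eq. (1) is positive and unique up to a phase, so it is symmetric between the arms. Energy comparison with $u_1+u_2$ shows that it converges to $u_1+u_2$ in $\|\cdot\|$. Its decomposition has $\theta_k=0$, and normalization gives $n_1=n_2=n_0+O(h^2+\|w\|^2)$.

Now compare it with the symmetric trial state $\Psi$ of the same total population. The expansion above and $\mu_n>0$ give $\|w\|^2\lesssim h^2\|w\|+h^4$. Initially, therefore, $\|w\|$ and $n_k-n_0$ are $O(h^2)$.

**Work done by the barriers.** Fix a smooth function $m(\phi)$ equal to $\pm1$ near $\pm\pi/2$. Define

$$
P=\int m\operatorname{Im}(\bar\psi\psi'),\qquad\Sigma=\int m'\Big(2|\psi'|^2+\tfrac G2|\psi|^4-\tfrac12(|\psi|^2)''\Big).
$$

Momentum balance gives $\dot P=\Sigma-\int mV'|\psi|^2$. Energy balance gives $\dot{\mathcal F}=\dot X\int\partial_XV|\psi|^2$. Up to exponentially small Gaussian tails, $\partial_XV=-mV'$. Hence

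$$
\dot{\mathcal F}=\dot X(\dot P-\Sigma).
$$

Since $P=O(h)$, integration by parts shows that $\int\dot X\dot P\,d\tau=O(h^3)$.

For $\psi=u_k$, the bracket in $\Sigma$ is the first integral $u_k'^2+\mu_ku_k^2-Gu_k^4/2=A_k^2$. Therefore

$$
\Sigma=2(A_1^2-A_2^2)+\sum_k\operatorname{Re}\langle e^{i\theta_k}F_k,w\rangle+O(h^2),
$$

with smooth real $F_k$ supported inside arm $k$. The first term equals $-\partial_X\mathcal H$.

By Eq. (SM9) with $\xi=L_+^{-1}F_k$, the second term is the time derivative of an $O(h)$ quantity, plus $O(h^2)$. Its product with $\dot X$ thus also integrates to $O(h^3)$. We obtain

$$
\mathcal F(\tau)-\mathcal F(0)=\int_0^\tau\dot X\,\partial_X\mathcal H\,d\tau'+O(h^3).\tag{SM12}
$$

**Closing the estimate.** Equation (SM10) and $\mu_k-\mu_0=O(h)$ give

$$
\dot{\mathcal H}=\dot X\,\partial_X\mathcal H+O(h\|w\|^2+h^4).
$$

Combining this with Eqs. (SM11) and (SM12),

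$$
\|w(\tau)\|^2\lesssim h^3+h\int_0^\tau\|w\|^2d\tau' .
$$

Gronwall's inequality gives $\|w\|=O(h^{3/2})$ for times of order $1/h$. Equation (SM10) then gives $|n_k-n_0|\le I_c\tau+O(h^2)$. Both working assumptions are improved, so they hold on the whole interval.

Finally, define

$$
\tilde\Phi=\theta_1-\theta_2,\qquad\tilde p=-\frac{\mu_n(n_1-n_2)+4\mu_L(X-\pi/2)}{\omega_p}=\frac{\mu_2-\mu_1}{\omega_p}+O(h).
$$

Both vanish initially. Equations (2), (4) and (SM10) give

$$
\frac{d\tilde\Phi}{dt}=\tilde p+O(h),\qquad\frac{d\tilde p}{dt}=I(t)-\sin\tilde\Phi+O(h).
$$

On the fixed interval of $t$, Gronwall's inequality shows that $(\tilde\Phi,\tilde p)$ differs from the solution of Eq. (3) and its velocity by $O(h)$, uniformly for $|j|\le M$. This proves Theorem 2. ∎
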